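\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Hi}{H^\infty}
\newcommand{\db}{\bar\partial}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\title[Stable rank and projective modules]{Stable rank and projective modules of bounded analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46J15, 30H05; Secondary 30H80, 19B10, 32A38}
\keywords{Bass stable rank, corona theorem, infinitely connected domains, projective modules, polydisc}
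\begin{document}
\begin{abstract}
Treil proved that the algebra of bounded analytic functions on the disc has Bass stable rank one. We show that his theorem does not extend to all plane domains. The counterexample is a disc from which a sequence of disjoint closed discs has been removed. It is of Parreau--Widom type and satisfies the corona theorem. Its algebra also has a finitely generated projective module that is not free. For domains bounded by $m$ circles, the constants in Treil's theorem must grow at least like $\sqrt m/\log m$. Finally, $\Hi$ of the polydisc is not projective free in any dimension greater than one. Consequently, the operator form of Tolokonnikov's completion lemma fails both for a plane domain and for the bidisc.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

For an open set $U\subset\CC^d$, let $\Hi(U)$ be the algebra of bounded analytic functions on $U$, with the supremum norm. We write $D(a,r)$ for the open disc with centre $a$ and radius $r$, and $\DD=D(0,1)$. A tuple $f\in\Hi(U)^m$ is \emph{unimodular} if
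\[
f\cdot g:=f_1g_1+\cdots+f_mg_m=1
\]
for some $g\in\Hi(U)^m$. A unimodular pair $(f_1,f_2)$ is \emph{reducible} if $f_1+hf_2$ is invertible for some $h\in\Hi(U)$. The algebra has \emph{Bass stable rank one} \cite{Bass} when every unimodular pair is reducible.

Carleson's corona theorem \cite{Carleson} states that a tuple in $\Hi(\DD)$ is unimodular whenever $\max_j|f_j|$ is bounded away from zero. It remains true for finitely connected domains \cite{Stout,Gamelin}, for the infinitely connected domains of Behrens \cite{Behrens}, and for Denjoy domains \cite{GJ}. Stable rank one sharpens it for pairs, by allowing one coefficient in the B\'ezout equation to be invertible. For the disc algebra this was proved by Jones, Marshall, and Wolff \cite{JMW} and by Corach and Su\'arez \cite{CS}. For $\Hi(\DD)$ it is a theorem of Treil \cite{Treil}. Tolokonnikov \cite{Tol95} extended Treil's theorem to finitely connected domains and to certain Behrens domains, and Brudnyi \cite{Brudnyi} extended it to coverings of finite bordered Riemann surfaces. The general question in the plane is
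\begin{equation}\label{eq:q1}
\text{does $\Hi(U)$ have stable rank one for every domain $U\subset\CC$?}
\end{equation}

A second question concerns idempotent matrices. A commutative ring is \emph{projective free} if all its finitely generated projective modules are free. For $\Hi(\DD)$ this property follows from the Beurling--Lax theorem; see \cite{Quadrat} for its role in control theory, and \cite{Suarez} for the topology of the maximal ideal space. Brudnyi and Sasane \cite{BS09,BS23} proved it for coverings of finite bordered Riemann surfaces and for many other function algebras. It holds for the polydisc algebra, whose maximal ideal space is contractible. One is led to ask, for a plane domain or a polydisc $U$,
\begin{equation}\label{eq:q2}
\text{is $\Hi(U)$ projective free?}
\end{equation}

As far as we know, all earlier results on these questions are affirmative. We show that both have negative answers. One plane domain serves for both, and the corona theorem holds on it.

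\begin{theorem}\label{thm:plane}
There is a domain $\Omega$, obtained from $\DD$ by removing pairwise disjoint closed discs that accumulate only at the point $1$, and there are $Z,W,V\in\Hi(\Omega)$ with
\begin{equation}\label{eq:sphere}
Z^2+WV=1,
\end{equation}
such that the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*,itemsep=3pt]
\item The unimodular pair $(W,Z)$ is not reducible. Thus $\Hi(\Omega)$ does not have stable rank one.
\item The range of the idempotent
\begin{equation}\label{eq:P}
P=\frac12\begin{pmatrix}1+Z&V\\W&1-Z\end{pmatrix}
\end{equation}
is not a free module. Thus $\Hi(\Omega)$ is not projective free.
\item The corona theorem holds on $\Omega$, and $\Omega$ is of Parreau--Widom type.
\end{enumerate}
\end{theorem}

On a finitely connected domain every unimodular pair can be reduced. The next theorem shows that the cost of doing so grows with the connectivity, even when the data and their B\'ezout coefficients stay bounded.

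\begin{theorem}\label{thm:finite}
There is $c>0$ with the following property. For every sufficiently large $n$, there are a disc $G_n$ with at most $4n^2$ circular holes and functions $Z,W,V\in\Hi(G_n)$ of norm at most $2$, satisfying \eqref{eq:sphere}, such that
\[
(1+\norm h)\,\norm{(W+hZ)^{-1}}\ge c\,\frac n{\log n}
\]
whenever $h\in\Hi(G_n)$ and $W+hZ$ is invertible.
\end{theorem}

In several variables no holes are needed.

\begin{theorem}\label{thm:polydisc}
For every $d\ge2$, there are $Z,W,V\in\Hi(\DD^d)$ satisfying \eqref{eq:sphere} for which the range of \eqref{eq:P} is not free. Thus $\Hi(\DD^d)$ is projective free only for $d=1$.
\end{theorem}

Two operator-theoretic consequences follow. Tolokonnikov's lemma says that a left-invertible bounded analytic operator function on $\DD$ can be completed to an invertible one; see \cite{Tol93,TW}. This fails on $\Omega$ and on $\DD^2$, already in codimension one. Also, the Hardy module of the bidisc with multiplicity two has a complemented submodule that is not similar to a Hardy module of any multiplicity. We do not determine the exact stable rank of $\Hi(\Omega)$, and our results do not decide the completion problem for finite matrices or \eqref{eq:q2} for the Euclidean ball.

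The method comes from Aouichaoui's counterexample to Kaplansky's second test problem for similarity \cite{Aou}. There, Sobolev spaces on the sphere are restricted to finer and finer finite sets. Each finite problem is solvable, but uniformly bounded solutions would be equicontinuous on the sphere, and topology rules them out. The coordinates of the sphere, related by \eqref{eq:sphere}, supply uniformly bounded data. A direct sum then gives a single counterexample.

We follow this scheme with the finite set replaced by a finite array of holes, of spacing $1/n$ and radius of order $1/n^2$. At this size the holes are large enough for bounded analytic functions to imitate the coordinates of the sphere. They are also small enough for all bounded analytic functions to be equicontinuous away from them. Critical perforations are familiar from homogenisation \cite{CM}. The insertion of small copies of many domains into one disc goes back to Gamelin and Behrens \cite{Gamelin,Behrens}. On the bidisc we combine the same equation with a comparison of area and perimeter, of the kind used for bounded primitives in \cite{Gromov}.

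Section~\ref{sec:arrays} treats finite arrays of holes and proves Theorem~\ref{thm:finite}. Section~\ref{sec:domain} constructs $\Omega$ and proves the first two parts of Theorem~\ref{thm:plane}. The third part is proved in Section~\ref{sec:corona}. Section~\ref{sec:polydisc} contains Theorem~\ref{thm:polydisc} and the consequences for operators.

\section{Finite arrays of holes}\label{sec:arrays}

We need two estimates, one limiting the oscillation of bounded analytic functions and one producing such functions.

Let $M\ge1$, and let $n\ge8M$ be an integer. Put
\[
\Lambda_n=n^{-1}(\ZZ+i\ZZ),\qquad
L_n=\{p\in\Lambda_n:|p|\le\tfrac12\},\qquad r_n=\frac M{n^2},
\]
and
\[
E_n=\bigcup_{p\in L_n}\overline D(p,r_n),\qquad d_n(z)=\dist(z,L_n).
\]
Since $r_n\le1/(8n)$, the set $E_n$ consists of disjoint discs in $D(0,3/4)$. There are at most $4n^2$ of them. For $p\in\Lambda_n$, let $S_p$ be the closed square with centre $p$ and sides of length $1/n$ parallel to the axes. Let $\Gamma_n$ be the union of the boundaries of these squares. Then $d_n\ge1/(2n)$ on $\Gamma_n$.

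For any $z\in\CC$, at most one point of $\Lambda_n$ lies in $D(z,1/(2n))$. If $s\ge1/(2n)$, at most $16n^2s^2$ points lie in $\overline D(z,s)$. Summation over dyadic annuli gives, with an absolute constant $C$ and with $p\in\Lambda_n$,
\begin{align}
\sum_{1/(2n)\le|p-z|\le s}\frac1{|p-z|}&\le Cn^2s&&(s>0),\label{eq:sum1}\\
\sum_{|p|\le1,\ |p-z|\ge1/(2n)}\frac1{|p-z|}&\le Cn^2,\label{eq:sum2}\\
\sum_{|p|\le1,\ |p-z|\ge s}\frac1{|p-z|^2}&\le Cn^2\log\frac1s&&(1/n\le s\le1/2).\label{eq:sum3}
\end{align}

\subsection{Equicontinuity away from the holes}

The following lemma plays the part of the compact Sobolev embedding in \cite{Aou}.

\begin{lemma}\label{lem:osc}
There is an absolute constant $C_1$ with the following property. Let $T\ge1$, $R\ge2$, and $1/n\le s\le1/2$. Let $f$ be analytic on $D(0,2T)\setminus E_n$, with $|f|\le1$. If $z,z'\in\overline D(0,T)$ satisfy $d_n(z),d_n(z')\ge Rr_n$ and $|z-z'|\le s$, then
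\[
|f(z)-f(z')|\le\frac4R+C_1Ms\log\frac1s.
\]
\end{lemma}

\begin{proof}
By Cauchy's formula, $f=f_\infty+\sum_{p\in L_n}f_p$ on $D(0,3T/2)\setminus E_n$. Here $f_\infty$ is the Cauchy integral over the circle of radius $3T/2$, and $f_p$ is the principal part of the Laurent expansion of $f$ around the hole centred at $p$. We have $|f_\infty'|\le6$ on $\overline D(0,T)$, so $f_\infty$ contributes at most $6s$. Integration over circles shrinking to the boundary of the hole gives
\[
|f_p(\zeta)|\le\frac{2r_n}{|\zeta-p|},\qquad
|f_p'(\zeta)|\le\frac{4r_n}{|\zeta-p|^2}
\qquad(|\zeta-p|\ge2r_n).
\]

Consider first the points $p$ with $|p-z|\le2s$. They also satisfy $|p-z'|\le3s$. In the sum of the numbers $|f_p(z)|$, the term with $p$ nearest to $z$ is at most $2/R$. By \eqref{eq:sum1}, the others add up to $O(r_nn^2s)=O(Ms)$. The same holds at $z'$.

If $|p-z|>2s$, the segment $[z,z']$ has distance at least $|p-z|/2\ge2r_n$ from $p$. Hence
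\[
|f_p(z)-f_p(z')|\le\frac{16r_ns}{|p-z|^2}.
\]
By \eqref{eq:sum3}, these terms add up to $O(Ms\log(1/s))$.
\end{proof}

\subsection{Rational approximation}

For a smooth function $\varphi$ supported in $\overline D(0,1/2)$, define
\[
\mathcal C_n\varphi(z)=\frac1{\pi n^2}\sum_{p\in L_n}\frac{\db\varphi(p)}{z-p}.
\]
This is a Riemann sum for the Cauchy--Pompeiu formula
\begin{equation}\label{eq:pompeiu}
\varphi(z)=\frac1\pi\int_\CC\frac{\db\varphi(\zeta)}{z-\zeta}\,dA(\zeta).
\end{equation}

\begin{lemma}\label{lem:approx}
There is a constant $C_\varphi$, independent of $n$ and $M$, such that
\begin{align}
|\mathcal C_n\varphi(z)-\varphi(z)|&\le C_\varphi\Bigl(\frac{\log n}n+\frac1{n^2d_n(z)}\Bigr)&&(z\notin L_n),\label{eq:approx}\\
|\mathcal C_n\varphi(z)|&\le C_\varphi/|z|&&(|z|\ge1).\label{eq:decay}
\end{align}
\end{lemma}

\begin{proof}
The second estimate follows from $|L_n|\le4n^2$ and $|z-p|\ge|z|/2$. For the first, split \eqref{eq:pompeiu} over the squares $S_p$. Only squares with $|p|\le1$ contribute. Put $\psi=\db\varphi$, and note that $\psi(p)=0$ for $p\in\Lambda_n\setminus L_n$.

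If $|z-p|\ge2/n$ and $\zeta\in S_p$, then $|z-\zeta|\ge|z-p|/2$. As $\psi$ is bounded and Lipschitz,
\[
\Bigl|\frac{\psi(\zeta)}{z-\zeta}-\frac{\psi(p)}{z-p}\Bigr|
=O\Bigl(\frac1{n|z-p|}+\frac1{n|z-p|^2}\Bigr).
\]
Each square has area $n^{-2}$. By \eqref{eq:sum2} and \eqref{eq:sum3}, the total error from these squares is $O(n^{-1}\log n)$.

At most $25$ squares remain. They lie in $D(z,3/n)$, so their contribution to \eqref{eq:pompeiu} is $O(1/n)$. Each corresponding term of $\mathcal C_n\varphi(z)$ has modulus at most $\norm\psi_\infty/(\pi n^2d_n(z))$.
\end{proof}

Outside $E_n$, the last term in \eqref{eq:approx} is at most $C_\varphi/M$. A fixed large $M$ therefore gives a good approximation up to the edges of the holes.

\subsection{Coordinates on the sphere}

Choose a smooth nondecreasing function $\alpha:[0,\infty)\to[0,\pi]$ with $\alpha(x)=2\pi x$ for $x\le1/4$ and $\alpha(x)=\pi$ for $x\ge1/2$. Put
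\[
t(z)=-\cos\alpha(|z|),\qquad w(z)=\frac z{|z|}\sin\alpha(|z|),\qquad w(0)=0.
\]
These functions are smooth, $t^2+w\bar w=1$, and $(t,w)=(1,0)$ for $|z|\ge1/2$. We have $t\le0$ for $|z|\le1/4$ and $t\ge0$ for $|z|\ge1/4$. Moreover,
\begin{equation}\label{eq:equator}
t(z)=0,\qquad w(z)=4z\qquad(|z|=\tfrac14).
\end{equation}

An approximate solution of \eqref{eq:sphere} can be corrected as follows. Suppose that $Z_0,W_0,V_0$ are analytic. Suppose also that, at each point, their values differ by at most $1/10$ in each coordinate from some value of $(t,w,\bar w)$. Then $Q=Z_0^2+W_0V_0$ satisfies $|Q-1|\le1/2$. With the principal square root, the functions
\begin{equation}\label{eq:normalise}
(Z,W,V)=Q^{-1/2}(Z_0,W_0,V_0)
\end{equation}
are analytic, are bounded by $2$, and satisfy \eqref{eq:sphere}. At a point where the original error is at most $\varepsilon$, the new error is $O(\varepsilon)$.

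Let $C_0\ge1$ be a common constant in Lemma~\ref{lem:approx} for $t-1$, $w$, and $\bar w$. For the rest of the paper, fix $M=30C_0$ and an integer $N\ge8M$ such that
\begin{equation}\label{eq:N}
C_0\frac{\log n}n\le\frac1{30}\quad(n\ge N),
\qquad 2C_0\sum_{n\ge N}4^{1-n}\le\frac1{30}.
\end{equation}
The finite-connectivity estimate is now a computation of winding numbers.

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For $n\ge N$, let $G_n=D(0,2)\setminus E_n$. By \eqref{eq:approx} and \eqref{eq:N}, we may apply \eqref{eq:normalise} on $G_n$ to
\[
(Z_0,W_0,V_0)=\bigl(1+\mathcal C_n(t-1),\ \mathcal C_nw,\ \mathcal C_n\bar w\bigr).
\]
On $\Gamma_n\cap G_n$, both $Z-t$ and $W-w$ are $O(n^{-1}\log n)$.

Suppose that $u=W+hZ$ is invertible, and put $\kappa=(1+\norm h)n^{-1}\log n$. Consider the cycle
\[
\gamma=\sum_{p\in L_n,\ |p|\le1/4}\partial S_p.
\]
It winds once around $0$. After common edges are cancelled, it lies within $2/n$ of the circle $|z|=1/4$. By \eqref{eq:equator}, $|u(z)-4z|\le C\kappa$ on $\gamma$. Lemma~\ref{lem:osc}, with $T=1$, $R=n/(2M)$, and $s=2/n$, shows that the oscillation of $u$ on each of the boundaries $\partial S_p$ is also at most $C\kappa$. Here $C$ is independent of $n$ and $h$.

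If $C\kappa<\inf|u|$, the first estimate shows that $u$ has winding number one along $\gamma$. The second shows that it has winding number zero along every $\partial S_p$ in the sum. This is impossible, so $C\kappa\norm{u^{-1}}\ge1$.
\end{proof}

\section{A counterexample in the plane}\label{sec:domain}

We place small copies of all the arrays in one disc, far apart relative to their sizes. For $n\ge N$, let
\[
a_n=1-2^{-n},\qquad \tau_n(z)=a_n+8^{-n}z,\qquad B_n=D(a_n,2^{-n-2}).
\]
The discs $B_n$ are pairwise disjoint, lie in $\DD$, and accumulate only at $1$. Also, $\tau_n^{-1}(B_n)=D(0,4^{n-1})$. Define
\begin{equation}\label{eq:Omega}
\Omega=\DD\setminus\bigcup_{n\ge N}\tau_n(E_n).
\end{equation}
We have removed a locally finite family of disjoint closed discs from $\DD$, so $\Omega$ is a domain.

\subsection{A homomorphism to the continuous functions on the sphere}

Let $\widehat\CC$ be the Riemann sphere. We regard $t$ and $w$ as continuous functions on $\widehat\CC$.

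\begin{proposition}\label{prop:hom}
There are a unital algebra homomorphism
\[
\rho:\Hi(\Omega)\longrightarrow C(\widehat\CC)
\]
and functions $Z,W,V\in\Hi(\Omega)$ satisfying \eqref{eq:sphere} such that
\[
\rho(Z)=t,\qquad\rho(W)=w,\qquad\rho(V)=\bar w.
\]
\end{proposition}

The homomorphism records the limiting behaviour of a function between the holes.

\begin{proof}
Fix a free ultrafilter $\mathcal U$ on the integers $n\ge N$. For each $z\in\CC$, choose $z_n\in\Gamma_n$ with $|z_n-z|\le1/n$. Then $\tau_n(z_n)\in\Omega\cap B_n$ for large $n$. Put
\[
\rho(f)(z)=\lim_{\mathcal U}f(\tau_n(z_n)).
\]
This is a unital homomorphism into the bounded functions on $\CC$. If $|z-z'|<s\le1/2$, apply Lemma~\ref{lem:osc} to $f\circ\tau_n$ at $z_n$ and $z_n'$, with $R=n/(2M)$ and a fixed large $T$. In the limit,
\[
|\rho(f)(z)-\rho(f)(z')|\le C_1M\norm f\,s\log(1/s).
\]
Thus $\rho(f)$ is continuous on $\CC$. The functions $f\circ\tau_n$ are analytic and uniformly bounded on the annuli $1<|z|<4^{n-1}$. By Montel's theorem, they converge along $\mathcal U$ locally uniformly on $|z|>1$, and the limit is $\rho(f)$. Hence $\rho(f)$ is bounded and analytic there, and it extends continuously to $\infty$.

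For $\varphi\in\{t-1,w,\bar w\}$, set
\[
F_\varphi(\zeta)=\sum_{n\ge N}\bigl(\mathcal C_n\varphi(\tau_n^{-1}\zeta)-\mathcal C_n\varphi(\tau_n^{-1}1)\bigr)
\qquad(\zeta\in\Omega).
\]
By \eqref{eq:decay},
\begin{equation}\label{eq:tail}
|\mathcal C_n\varphi(\tau_n^{-1}\zeta)|\le C_04^{1-n}\qquad(\zeta\notin B_n).
\end{equation}
This applies in particular at $\zeta=1$. The series therefore converges locally uniformly on $\Omega$. By \eqref{eq:approx}, \eqref{eq:N}, and \eqref{eq:tail},
\[
|F_\varphi-\varphi\circ\tau_n^{-1}|\le\tfrac1{10}\quad\text{on }\Omega\cap B_n,
\qquad
|F_\varphi|\le\tfrac1{30}\quad\text{on }\Omega\setminus\bigcup_nB_n.
\]
Thus \eqref{eq:normalise} applies to $(Z_0,W_0,V_0)=(1+F_{t-1},F_w,F_{\bar w})$ and defines $Z,W,V$.

Finally, evaluate $F_\varphi$ at $\tau_n(z_n)$. The $n$th term tends to $\varphi(z)$, by \eqref{eq:approx} and \eqref{eq:tail}. Since $\tau_n(z_n)\to1$, the sum of the other terms tends to zero by dominated convergence. Hence $\rho(F_\varphi)=\varphi$ and $Q(\tau_n(z_n))\to1$. This gives the stated images of $Z,W,V$.
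\end{proof}

\subsection{The two obstructions}

We first express freeness as an equation. Suppose that $Z,W,V\in\Hi(U)$ satisfy \eqref{eq:sphere}. Then $(2P-I)^2=I$, so $P$ is an idempotent of trace one. If its range is free, evaluation at a point shows that a basis consists of one column $v$. Both columns of $P$ are multiples of $v$, so $P=vy^{\mathsf T}$ for some column $y$. Taking traces, we obtain
\begin{equation}\label{eq:section}
v,y\in\Hi(U)^2,\qquad Pv=v,\qquad y\cdot v=1.
\end{equation}
The equation $Pv=v$ is equivalent to
\begin{equation}\label{eq:components}
(1-Z)v_1=Vv_2,\qquad(1+Z)v_2=Wv_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(i)} and \textup{(ii)}]
Take $\rho,Z,W,V$ from Proposition~\ref{prop:hom}. If $W+hZ$ were invertible, then $w+\rho(h)t$ would be a continuous function without zeros on $\overline D(0,1/4)$. By \eqref{eq:equator}, it has winding number one on the boundary circle. This contradiction proves~(i).

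Suppose next that \eqref{eq:section} has a solution on $\Omega$, and put $b_j=\rho(v_j)$. The continuous functions $b_1,b_2$ have no common zero on $\widehat\CC$, and
\[
(1-t)b_1=\bar wb_2,\qquad(1+t)b_2=wb_1.
\]
The first equation shows that $b_2$ has no zero on $|z|\le1/4$, where $t\le0$. The second shows that $b_1$ has no zero on the complementary closed disc $\{|z|\ge1/4\}\cup\{\infty\}$. Both functions therefore have winding number zero on $|z|=1/4$. But $b_2=4zb_1$ on that circle, by \eqref{eq:equator}. Hence \eqref{eq:section} has no solution, which proves~(ii).
\end{proof}

\section{The corona theorem on the same domain}\label{sec:corona}

Solutions of the linear B\'ezout equation can be patched together, so the preceding obstruction does not affect them. We now carry out this patching on $\Omega$.

For a tuple $f$, write $|f|=\max_j|f_j|$. A \emph{solution} for $f$ on an open set is an analytic tuple $g$ with $f\cdot g=1$ there. We use the classical corona theorem in the following form \cite{Carleson,Stout,Gamelin}. If $G$ is a domain bounded by finitely many disjoint Jordan curves, and $f\in\Hi(G)^m$ satisfies $0<\delta\le|f|\le1$, then $f$ has a solution bounded by a constant depending only on $G,m,\delta$.

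\subsection{Patching solutions}

The next lemma is the standard Koszul argument of H\"ormander \cite{Hormander}.

\begin{lemma}\label{lem:patch}
Let $G\subset\CC$ be bounded and open, and let $f\in\Hi(G)^m$ satisfy $|f|\le1$. Let $(\chi_i)$ be a locally finite smooth partition of unity on $G$ such that
\[
J=\sup_{z\in\CC}\int_G\frac{\sum_i|\nabla\chi_i(\zeta)|}{|z-\zeta|}\,dA(\zeta)<\infty.
\]
Suppose that, for each $i$, there is a solution $g^i$ with $|g^i|\le K$ on a neighbourhood in $G$ of the support of $\chi_i$. Then there is a solution on $G$ bounded by a constant depending only on $m,K,J$.
\end{lemma}

\begin{proof}
The smooth tuple $b=\sum_i\chi_ig^i$ satisfies $f\cdot b=1$, $|b|\le K$, and $|\db b|\le K\sum_i|\nabla\chi_i|$. Put
\[
u_{jk}(z)=\frac1\pi\int_G\frac{b_j(\zeta)\,\db b_k(\zeta)}{z-\zeta}\,dA(\zeta),
\qquad
g_j=b_j+\sum_k(u_{jk}-u_{kj})f_k.
\]
Then $|u_{jk}|\le K^2J$, and $f\cdot g=1$ by antisymmetry. In the sense of distributions,
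\[
\db g_j=\db b_j+b_j\,\db(f\cdot b)-(f\cdot b)\,\db b_j=0.
\]
Thus $g$ is analytic.
\end{proof}

Fix a smooth function $\beta:\CC\to[0,1]$, equal to one on $\overline\DD$ and supported in $D(0,2)$. Put $\beta_{a,r}(z)=\beta((z-a)/r)$. By scaling,
\begin{equation}\label{eq:cutoff}
\int_\CC\frac{|\nabla\beta_{a,r}(\zeta)|}{|z-\zeta|}\,dA(\zeta)
\le C\min\Bigl\{1,\frac r{|z-a|}\Bigr\}.
\end{equation}
In contrast with Theorem~\ref{thm:finite}, the corona constants for the arrays stay bounded.

\begin{lemma}\label{lem:uniformcorona}
Given $m\ge1$, $\delta>0$, and $T\ge1$, there are $n_0$ and $K$ with the following property. If $n\ge n_0$ and $f$ is an analytic $m$-tuple on $D(0,2T)\setminus E_n$ with $\delta\le|f|\le1$, then $f$ has a solution bounded by $K$ on $G=D(0,T)\setminus E_n$.
\end{lemma}

\begin{proof}
Choose $R\ge2$ and $0<s\le1/2$ so that the bound in Lemma~\ref{lem:osc} is at most $\delta/2$. Take $n\ge N$ so large that $1/n\le s$ and $8Rr_n\le1/n$.

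The annuli $r_n<|z-p|<4Rr_n$, for $p\in L_n$, are disjoint subsets of $G$. They are affine copies of one fixed annulus, so the classical theorem gives uniformly bounded solutions on them. Put $\chi_p=\beta_{p,2Rr_n}$.

Choose, independently of $n$, finitely many smooth functions $\theta_i\ge0$ whose sum is one on $\overline D(0,T)$, each supported in an open disc $\Delta_i$ of diameter $s$. On
\[
O_i=G\cap\Delta_i\cap\{d_n>Rr_n\},
\]
every $f_j$ has oscillation at most $\delta/2$. If $O_i$ is nonempty, some $f_j$ therefore has modulus at least $\delta/2$ throughout $O_i$. Its reciprocal gives a solution there.

The functions $\chi_p$ and $\theta_i(1-\sum_p\chi_p)$ form a partition of unity on $G$ subordinate to the annuli and the sets $O_i$. By \eqref{eq:cutoff} and \eqref{eq:sum2},
\[
\sum_{p\in L_n}\int_\CC\frac{|\nabla\chi_p(\zeta)|}{|z-\zeta|}\,dA(\zeta)
\le C(1+Rr_nn^2)=C(1+RM).
\]
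Hence the constant $J$ of this partition is bounded independently of $n$, and Lemma~\ref{lem:patch} applies.
\end{proof}

\subsection{Passing to the whole domain}

It remains to find a solution near the point $1$ and away from the arrays. There we compare the data with functions analytic on all of $\DD$.

\begin{proof}[Proof of Theorem~\ref{thm:plane}\textup{(iii)}]
Let $f\in\Hi(\Omega)^m$ satisfy $0<\delta\le|f|\le1$. Let $f^{(n)}$ be the principal part of its Laurent expansion in the annulus $B_n\setminus\tau_n(\overline D(0,3/4))$. Cauchy's formula gives
\[
|f^{(n)}(z)|\le2/|\tau_n^{-1}z|\qquad(|\tau_n^{-1}z|\ge2).
\]
In particular, $|f^{(n)}|\le2\cdot4^{1-n}$ outside $B_n$. The tuple
\[
f_*=f-\sum_{n\ge N}\bigl(f^{(n)}-f^{(n)}(1)\bigr)
\]
extends analytically through every $B_n$. It is bounded outside the discs $\tau_n(D(0,2))$, so $f_*\in\Hi(\DD)^m$ by the maximum principle.

Put $\mu(z)=|\tau_n^{-1}z|$ for $z\in B_n$, and $\mu(z)=\infty$ outside $\bigcup_nB_n$. By dominated convergence,
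\begin{equation}\label{eq:compare}
|f(z)-f_*(z)|\le\frac2{\mu(z)}+o(1)\qquad(z\to1,\ \mu(z)\ge2).
\end{equation}
Thus $|f_*|\ge2\delta/3$ at the points near $1$ where $\mu\ge8/\delta$. By Cauchy's estimates, the oscillation of $f_*$ on $\tau_n(\overline D(0,8/\delta))$ tends to zero. Hence $|f_*|\ge\delta/2$ on $\DD\cap D(1,\varepsilon)$ for some $\varepsilon>0$. On this Jordan domain, $f_*$ has a solution $g_*$, bounded by some number $K_*$.

Choose $T\ge\max\{2,8mK_*\}$. Let $k\ge N$ be large, with $4^{k-1}\ge8T$. By \eqref{eq:compare}, we may assume that $|f\cdot g_*-1|\le1/2$ on
\[
O=\bigl(\DD\cap D(1,2^{-k})\bigr)\setminus\bigcup_{n\ge k}\tau_n(\overline D(0,T)).
\]
Then $g_*/(f\cdot g_*)$ is a bounded solution for $f$ on $O$. After increasing $k$, Lemma~\ref{lem:uniformcorona}, with $4T$ in place of $T$, gives uniformly bounded solutions on the sets
\[
O_n=\Omega\cap\tau_n(D(0,4T))\qquad(n>k).
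\]
The annulus $5\cdot2^{-k-3}\le|z-1|\le6\cdot2^{-k-3}$ meets no $B_n$, and it separates the discs with $n\le k$ from the others. The classical theorem therefore gives a bounded solution on
\[
O'=\Omega\cap\{|z-1|>5\cdot2^{-k-3}\}.
\]

Choose a smooth function $\psi:\CC\to[0,1]$, supported in $|z-1|>5\cdot2^{-k-3}$ and equal to one for $|z-1|\ge6\cdot2^{-k-3}$. For $n>k$, put $\psi_n=\beta_{a_n,2T8^{-n}}$. The functions
\[
\psi,\qquad\psi_n\quad(n>k),\qquad1-\psi-\sum_{n>k}\psi_n
\]
form a locally finite partition of unity on $\Omega$, subordinate to $O'$, $O_n$, and $O$, respectively. A point lies in at most one $B_n$, so \eqref{eq:cutoff} gives
\[
\sum_{n>k}\int_\CC\frac{|\nabla\psi_n(\zeta)|}{|z-\zeta|}\,dA(\zeta)
\le C+2CT\sum_{n>k}4^{1-n}\qquad(z\in\CC).
\]
Lemma~\ref{lem:patch} now yields a bounded solution on $\Omega$.

We turn to Widom's condition \cite{Widom}. No component of the complement of $\Omega$ is a point, so $\Omega$ is regular. Let $\mathcal G$ be its Green function with pole at $0$, and let $\nu(x)$ be the first Betti number of $\{\mathcal G>x\}$. We must show that $\int_0^\infty\nu(x)\,dx<\infty$. Since $\mathcal G(z)\le\log(1/|z|)$, every bounded component of the complement of $\{\mathcal G>x\}$ lies in $D(0,e^{-x})$. By the minimum principle, each such component contains a hole. Thus $\nu(x)$ is at most the number of holes whose centres lie in that disc. The centres in the $n$th array have modulus at least $1-2^{1-n}$. Consequently,
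\[
\int_0^\infty\nu(x)\,dx\le\sum_{n\ge N}4n^2\log\frac1{1-2^{1-n}}<\infty.\qedhere
\]
\end{proof}

\section{The polydisc and operator functions}\label{sec:polydisc}

\subsection{A periodic map to the sphere}

The bidisc is biholomorphic to a product of two horizontal strips. Bounded analytic functions on this product are Lipschitz on $\RR^2$, and this will replace Lemma~\ref{lem:osc}. We use a periodic map from $\RR^2$ to the sphere that is known from a lattice model of Qi, Wu, and Zhang \cite{QWZ}.

\begin{proof}[Proof of Theorem~\ref{thm:polydisc}]
It suffices to treat $d=2$. Indeed, the same functions can be used on $\DD^d$, and a solution of \eqref{eq:section} there restricts to one on $\DD^2\times\{0\}$. Put
\[
Z_0=1-\cos z_1-\cos z_2,\quad W_0=\sin z_1+i\sin z_2,\quad V_0=\sin z_1-i\sin z_2.
\]
The function
\[
Q=Z_0^2+W_0V_0=1+2(1-\cos z_1)(1-\cos z_2)
\]
is at least one on $\RR^2$. By periodicity, there is $\eta>0$ such that $\operatorname{Re}Q\ge1/2$ on
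\[
U=\{z\in\CC^2:|\operatorname{Im}z_1|<\eta,\ |\operatorname{Im}z_2|<\eta\}\cong\DD^2.
\]
Thus $(Z,W,V)=Q^{-1/2}(Z_0,W_0,V_0)$ belongs to $\Hi(U)^3$ and satisfies \eqref{eq:sphere}. On $\RR^2$, the function $Z$ is real and $V=\overline W$. There $W$ vanishes exactly on $\pi\ZZ^2$, and $Z=-1$ exactly on $2\pi\ZZ^2$.

Suppose that $v,y$ satisfy \eqref{eq:section}, with $|v|,|y|\le K$. By \eqref{eq:components}, the zeros of $v_1$ in $\RR^2$ are precisely the points of $2\pi\ZZ^2$. Near each of them, $v_1$ is the product of $\sin x_1-i\sin x_2$ and a function without zeros. Each zero therefore has index $-1$. For a positive integer $k$, the winding number of $v_1$ along the boundary of the square $[-\pi,(2k-1)\pi]^2$ is then $-k^2$.

On that boundary, one of the two cosines equals $-1$, so $Z>0$. The second equation in \eqref{eq:components} gives $|v_2|\le|v_1|$. Since $y\cdot v=1$, it follows that $|v_1|\ge1/(2K)$ there. By Cauchy's estimates, both partial derivatives of $v_1$ are bounded by $K/\eta$ on $\RR^2$. The boundary has length $8\pi k$, so
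\[
k^2=\frac1{2\pi}\Bigl|\oint\frac{dv_1}{v_1}\Bigr|\le\frac{8K^2}\eta\,k.
\]
This is false for large $k$. Hence \eqref{eq:section} has no solution.
\end{proof}

\subsection{Completion and similarity}

Both corollaries follow from the fact that \eqref{eq:section} has no solution. The first uses Eilenberg's infinite-repetition argument.

\begin{corollary}\label{cor:completion}
Let $U$ be the domain \eqref{eq:Omega} or $\DD^d$ with $d\ge2$. There are a separable Hilbert space $H$ and a bounded analytic function $\Theta:U\to\mathcal B(H)$ with the following properties. It has a bounded analytic left inverse, and the range of each $\Theta(z)$ has codimension one. Nevertheless, there is no bounded analytic $x:U\to H$ for which
\[
\begin{pmatrix}\Theta&x\end{pmatrix}:H\oplus\CC\longrightarrow H
\]
has a bounded analytic inverse.
\end{corollary}

\begin{proof}
Let $\sigma$ be the unilateral shift on $\ell^2$, and let $e$ be a unit vector in $\ker\sigma^*$. On $H=\ell^2\otimes\CC^2$, put
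\[
\Theta=I\otimes(I-P)+\sigma\otimes P,\qquad
\Psi=I\otimes(I-P)+\sigma^*\otimes P.
\]
Then $\Psi\Theta=I$ and $I-\Theta\Psi=(I-\sigma\sigma^*)\otimes P$, which has rank one at each point.

Suppose that $x$ exists, and let $Y$ be the last row of the inverse. Then $Y\Theta=0$ and $Yx=1$. We may write $(I-\Theta\Psi)x=e\otimes v$, where $v\in\Hi(U)^2$ and $Pv=v$. Since $Y(e\otimes v)=1$, the restriction of $Y$ to $e\otimes\CC^2$ completes $v$ to a solution of \eqref{eq:section}, a contradiction.
\end{proof}

Douglas, Foias, and Sarkar \cite{DFS} studied whether complemented submodules of the vector-valued Drury--Arveson module are similar to free ones, as they are in one variable. For the Hardy module of the polydisc, the corresponding statement is false.

\begin{corollary}\label{cor:hardy}
Let $d\ge2$, and let $P$ be as in Theorem~\ref{thm:polydisc}. The subspace $\mathcal M=PH^2(\DD^d;\CC^2)$ is invariant under the coordinate multiplications and has an invariant complement. Their restriction to $\mathcal M$ is not simultaneously similar to the coordinate multiplications on $H^2(\DD^d;F)$ for any Hilbert space $F$.
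\end{corollary}

\begin{proof}
The range of $I-P$ is an invariant complement. Suppose that $X:H^2(\DD^d;F)\to\mathcal M$ is a similarity. Both $X$ and $X^{-1}P$ are bounded intertwiners between vector-valued Hardy spaces. They are therefore multiplications by bounded analytic operator functions $v$ and $y$, with $yv=I_F$ and $vy=P$. It follows that $\dim F=1$, and we again obtain a solution of \eqref{eq:section}.
\end{proof}

\end{document}
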